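\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pf}{Pf}
\title{Noncommutative torus bundles \\ and regular Dirac operators}
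\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which Dirac operators on a noncommutative torus are smooth in the
sense of Connes. We allow all elliptic first order differential operators, on
any finite projective module and in any dimension, and assume neither a real
structure nor a symmetry. Such an operator $D$ gives a regular spectral triple
exactly when its metric coefficients satisfy $[[D,g^{ij}],g^{kl}]=0$. The metric
is then classical, and K-theory forces it to be locally of Kaluza--Klein type: it
has a Killing vector unless $\theta$ is rational, and for almost every $\theta$
it depends on a single coordinate. This gives the local classification on the
irrational two-torus, and all connections for which the operators of
D\k{a}browski and Sitarz are regular. In contrast, every Riemannian two-torus is
a classical limit of inner fluctuations of flat noncommutative tori.
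\end{abstract}
\thispagestyle{empty}

\section{Introduction}

The equivariant real spectral triples over noncommutative tori were classified
in \cite{PS,Ve}, and they are flat. D\k{a}browski and Sitarz \cite{DS1} gave up
the real structure and obtained new Dirac operators, with coefficients in the
commutant, from connections on a noncommutative circle bundle. The construction
was extended in \cite{DSZ}, and in \cite{DS2,DS3} it was enlarged to arbitrary
frames, which raised the question of which operators should be admitted as
Dirac operators on the noncommutative torus. Curved tori have since been studied
mostly through their heat coefficients, following \cite{CT,CM2}; see
\cite{HP,CK}.

In this paper we answer that question for the regularity axiom. This is the
smoothness condition on which the local index formula \cite{CM1} and the
reconstruction theorem \cite{Co3} rest. For differential operators we reduce it
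to one algebraic identity (Theorem \ref{regthm}), and we find the metrics that
it allows (Theorem \ref{main}). Locally, each of them is made of a connection
and a fibre metric over a \emph{classical} base. Thus the bundle picture of
\cite{DS1} is forced: the symmetry assumed there is a consequence of
smoothness. For analytic operators the conclusion is global
(Theorem \ref{analytic}). Finally, we show that this rigidity disappears in the
classical limit (Theorem \ref{limit}).

The first step of the proof follows Connes \cite{Co3}, who derives commutation
relations for $[D,a]^2$ from regularity in the commutative case. Metrics with
commuting entries were singled out in \cite{HP}; regularity turns out to be much
more restrictive. We use Elliott's description of the Chern character \cite{El},
and Bott elements as obstructions, in the spirit of \cite{EL}. The mechanism
behind Theorem \ref{limit} is known in physics as emergent gravity
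\cite{St,KS}; what we add is the convergence proof, for every metric.

\section{Kaluza--Klein metrics}

We write a Riemannian metric on $\R^n$, with coordinates $x$, as a positive
definite matrix $g^{ij}(x)$ acting on covectors. Let $V\subset\R^n$ be a linear
space of covectors.

\begin{dfn}
A metric, or the formal Taylor series of a metric, is of \emph{Kaluza--Klein
type over $V$} if it depends only on the coordinates $\xi\cdot x$, $\xi\in V$.
\end{dfn}

Equivalently, the constant vector fields in $V^\perp$ are Killing. Choose linear
coordinates $x^\mu$ on the base $\R^n/V^\perp$ and $y^a$ along the fibres. The
line element is then
$$ h_{\mu\nu}\,dx^\mu dx^\nu+\ell_{ab}\,(dy^a+\omega^a_\mu dx^\mu)(dy^b+\omega^b_\nu dx^\nu), $$
where the base metric $h$, the fibre metric $\ell$ and the connection $\omega$
are functions on the base. Circle fibres of constant length give the situation
of \cite{AB,DS1}.

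If the metric is periodic, its Dirac operator can be written on $L^2(dx)$,
using the frame $g^{1/2}$, as
\begin{equation}\label{classD}
\sum_j e^j(x)\,(-i\partial/\partial x^j)+z(x),\qquad e^ie^j+e^je^i=2g^{ij}.
\end{equation}
The matrices $e^j$ and $z$ depend on the same coordinates as the metric.

\section{Noncommutative tori}

Let $n\ge2$ and let $\theta$ be any real antisymmetric $n\times n$ matrix. The
algebra $\CA$ of the noncommutative torus $\T^n_\theta$ consists of the rapidly
decreasing series $\sum_{k\in\Z^n}a_kU^k$ in unitaries satisfying
$U_iU_j=e^{2\pi i\theta_{ij}}U_jU_i$. It has the trace $\tau(a)=a_0$ and the
derivations $\delta_j(U^k)=k_jU^k$. We call $\theta$ \emph{rational} if all its
entries are. We call it \emph{generic} if the Pfaffians $\Pf\theta_I$ of its
even principal submatrices, with $\Pf\theta_\emptyset=1$, are linearly
independent over $\Q$. Almost every $\theta$ is generic, and for $n=2$ generic
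means irrational.

Let $\CE=\CA^lq$ be a finite projective left module, and let $\CH$ be its
completion in the scalar product given by $\tau$. The algebra $\CB$ of module
endomorphisms consists of the right multiplications by $qM_l(\CA)q$. It has a
faithful trace, also denoted by $\tau$. Let $\CC$ be the algebra spanned by the
products $ab$ with $a\in\CA$, $b\in\CB$. Taking the mean of $U^{-k}xU^k$ over
$k\in\Z^n$ defines a $\CB$-bimodule projection $\E:\CC\to\CB$, which commutes
with the adjoint.

A \emph{connection} is a family of symmetric operators $\nabla_j$ on $\CE$ with
$[\nabla_j,a]=\delta_j(a)$. Two connections differ by selfadjoint elements of
$\CB$, and the curvature $\Omega_{ij}=[\nabla_i,\nabla_j]$ lies in $\CB$. The
maps
$$ \partial_j=i[\nabla_j,\cdot\,] $$
are $*$-derivations of $\CB$ and of $\CC$. We put
$df=(\partial_1f,\dots,\partial_nf)$. Splitting the Fourier series of $u\in\CB$
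at $|k|=\Lambda\ge1$ gives
\begin{equation}\label{sob}
\|u\|\le C\left(\Lambda^{n/2}\,\tau(u^*u)^{1/2}+\Lambda^{-1}\|u\|_{n+1}\right),
\end{equation}
where $\|u\|_{s}$ is the largest norm of an iterated derivative of $u$ of order
at most $s$.

The Chern character of a module is
$\ch\CE=\tau(\exp\kappa\Omega)\in\Lambda^\bullet\R^n$, where $\kappa\neq0$ is a
normalizing constant. It does not depend on the connection \cite{Co1}. By
Elliott's theorem \cite{El} (see also \cite{Ri1}) its values lie in the lattice
\begin{equation}\label{lattice}
\CL_\theta=\exp(\iota_\theta)\,\Lambda^\bullet\Z^n,
\end{equation}
where $\iota_\theta$ is the contraction with $\theta$. The sign of $\theta$ in
(\ref{lattice}) is a matter of convention and plays no role below.

\begin{dfn}
A subspace $V\subset\R^n$ of dimension $r$ is \emph{admissible} if some element
of $\CL_\theta$ vanishes in all degrees below $r$ and has a nonzero element of
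$\Lambda^rV$ as its part of degree $r$.
\end{dfn}

There are countably many admissible subspaces. The basic example is the span of
independent vectors $m_1,\dots,m_r\in\Z^n$ whose monomials $U^{m_a}$ commute,
since then $m_1\wedge\dots\wedge m_r\in\CL_\theta$.

\begin{lemma}\label{arith}
\emph{(i)} If $\R^n$ is admissible, then $\theta$ is rational.

\emph{(ii)} If $\theta$ is generic, admissible subspaces have dimension at most one.

\emph{(iii)} If $n=2$, every admissible line is spanned by an integer vector.
\end{lemma}

\begin{proof}
(i) Let $\nu$ be the standard volume element. If $c\nu\in\CL_\theta$, then
$c\exp(-\iota_\theta)\nu$ is integral. Its two highest parts show that
$c\in\Z$ and $c\theta_{ij}\in\Z$.

(ii) For $\mu=(\mu_I)\in\Lambda^\bullet\Z^n$, the part of degree zero of
$\exp(\iota_\theta)\mu$ is $\sum_{|I|\ \rm even}\pm\mu_I\Pf\theta_I$. The $j$-th
coordinate of its part of degree one is
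$\sum_{|I|\ {\rm odd},\,j\in I}\pm\mu_I\Pf\theta_{I\setminus\{j\}}$. If all
these numbers vanish, then $\mu=0$.

(iii) For $n=2$ the odd part of $\CL_\theta$ is $\Z^2$.
\end{proof}

\section{Spectral triples over noncommutative tori}

\subsection{Differential spectral triples}

\begin{dfn}\label{difdef}
We call $(\CA,\CH,D)$ a \emph{differential spectral triple} if $D$ is the closure
of a symmetric operator
\begin{equation}\label{D}
D=\sum_j e^j\nabla_j+z,\qquad e^j\in\CB,\quad z\in\CC,
\end{equation}
on $\CE$, such that $e(\xi)=\sum_je^j\xi_j$ is invertible for every real
$\xi\ne0$. Its \emph{metric} is
$$ g^{ij}=\tfrac12(e^ie^j+e^je^i),\qquad g(\xi)=\sum_{i,j}g^{ij}\xi_i\xi_j=e(\xi)^2 . $$
\end{dfn}

The $e^j$ are selfadjoint and independent of the connection. No Clifford
relation is assumed. By elliptic theory \cite{Co1,HLP}, $D$ is selfadjoint with
compact resolvent, and the domain of $|D|^m$ is the Sobolev space of order $m$.
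In particular, the smooth domain of $D$ is $\CE$. (To reduce to free modules,
add a Laplacian on $\CA^l(1-q)$ to $D^2$. Terms from $\CC$ are bounded on every
Sobolev space and do not affect these statements.)

The class contains the elliptic operators of \cite{DS1,DS2,DS3}, their twists by
modules with connection, and their inner fluctuations. The form (\ref{D}) is
automatic for triples that satisfy the finiteness axiom and have the usual
differential calculus:

\begin{lemma}
Let $(\CA,\CH,D)$ be a spectral triple with smooth domain $\CE$. If the one-forms
$U_j^*[D,U_j]$ commute with $\CA$, then $D$ has the form \emph{(\ref{D})} with
$z\in\CB$.
\end{lemma}

\begin{proof}
The operator $e^j=U_j^*[D,U_j]$ preserves $\CE$ and is $\CA$-linear, so
$e^j\in\CB$. The difference $D-\sum e^j\nabla_j$ commutes with every $U_j$, and it
is continuous on $\CE$ by the closed graph theorem. So it belongs to $\CB$.
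\end{proof}

A \emph{differential operator of order $m$} is a sum of terms
$x\nabla_{j_1}\cdots\nabla_{j_s}$ with $x\in\CC$ and $s\le m$. Its symbol
$\sigma_m(\xi)$ is obtained by replacing $\nabla_j$ with $\xi_j$ in the terms
with $s=m$. Symbols are multiplicative, and if $\sigma_m=0$ the operator has
order $m-1$.

\begin{lemma}\label{symb}
Let $P$ be a differential operator of order $m$. Suppose that
$$ \langle U^{sk}\psi',PU^{sk}\psi\rangle=O(s^{m-1})\qquad(s\to\infty,\ s\in\Z) $$
for all $k\in\Z^n$ and $\psi,\psi'\in\CE$. Then its symbol $\sigma_m$ vanishes.
\end{lemma}

\begin{proof}
Conjugation by $U^{sk}$ replaces $\nabla_j$ by $\nabla_j+sk_j$, fixes $\CB$, and
acts on $\CA$ as the translation by $\pm2\pi s\theta k$. Let $s\to\infty$ along a
sequence for which $s\theta k\to0$ modulo $\Z^n$. The matrix element divided by
$s^m$ then tends to $\langle\psi',\sigma_m(k)\psi\rangle$. So the polynomial
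$\sigma_m$ vanishes on $\Z^n$.
\end{proof}

\subsection{Regularity}

A spectral triple is \emph{regular} if $\CA$ and $[D,\CA]$ lie in the domain of
every power of the derivation $[\,|D|,\cdot\,]$ \cite{CM1,Co2}. We shall use
repeatedly the following case of the Kleinecke--Shirokov theorem \cite{Kl}.

\begin{lemma}\label{KS}
Let $h=h^*$ and $x$ be bounded operators. If $[h,x]$ commutes with $h$, then
$[h,x]=0$.
\end{lemma}

\begin{proof}
The function $e^{ith}xe^{-ith}=x+it[h,x]$ is bounded in $t$.
\end{proof}

\begin{lemma}\label{commutant}
Let $h_1,\dots,h_s\in\CB$ be commuting selfadjoint elements, and let $\CN$ be
their commutant in $\CC$. Suppose that all $\partial_jh_a$ belong to $\CN$. Then
$\CN$ is invariant under the $\partial_j$ and contains the curvature, and all
iterated derivatives of the $h_a$ lie in the centre of $\CN$.
\end{lemma}

\begin{proof}
For $x\in\CN$ we have $[h_a,\partial_jx]=-[\partial_jh_a,x]\in\CN$. By Lemma
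\ref{KS} this commutator vanishes, so $\partial_jx\in\CN$. A derivation of an
algebra preserves its centre, and the $h_a$ are central in $\CN$. Finally,
$[\Omega_{ij},h_a]=-(\partial_i\partial_j-\partial_j\partial_i)h_a\in\CN$, so this
commutator vanishes too.
\end{proof}

\begin{thm}\label{regthm}
For a differential spectral triple the following are equivalent:
\begin{itemize}
\item[\emph{(a)}] the triple is regular;
\item[\emph{(b)}] $\CA$ and $[D,\CA]$ lie in the domain of the square of $[\,|D|,\cdot\,]$;
\item[\emph{(c)}] $[[D,g^{ij}],g^{kl}]=0$ for all indices;
\item[\emph{(d)}] there is a connection for which the $e^j$, $z$ and all
$\partial_jg^{kl}$ commute with the metric coefficients.
\end{itemize}
\end{thm}

\begin{proof}
Let $\CN$ be the commutant of all the $g^{ij}$ in $\CC$. Summing over repeated
indices, we have $D^2=g^{ij}\nabla_i\nabla_j+b^j\nabla_j+c$ with $b^j,c\in\CC$.
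For $T\in\CC$, the commutator $[D^2,T]$ has order two and symbol $[g(\xi),T]$.
If $T\in\CN$ it has order one, with symbol
\begin{equation}\label{y}
y_T(\xi)=\left(2g^{ij}[\nabla_i,T]+[b^j,T]\right)\xi_j .
\end{equation}
The map $T\mapsto y_T(\xi)$ satisfies the Leibniz rule on $\CN$. If $T$ commutes
with all $e^j$, then $[D,T]\in\CC$, and the identity $[D^2,T]=D[D,T]+[D,T]D$ gives
\begin{equation}\label{y2}
y_T(\xi)=e(\xi)[D,T]+[D,T]e(\xi).
\end{equation}

The implication (a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Let $T\in\CC$ be such that $T'=[\,|D|,T]$ and
$T''=[\,|D|,T']$ are bounded. On $\CE$,
$$ [D^2,T]=|D|T'+T'|D|,\qquad [D^2,[D^2,T]]=D^2T''+2|D|T''|D|+T''D^2 . $$
Also $\|D^mU^{sk}\psi\|=O(s^m)$ for $\psi\in\CE$. Applying Lemma \ref{symb} to the
two commutators in turn, we obtain
\begin{equation}\label{two}
T\in\CN,\qquad [g(\xi),y_T(\xi)]=0 .
\end{equation}
By (b) this holds for
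$$ T_k=U^{-k}[D,U^k]=e(k)+(U^{-k}zU^k-z). $$
The last bracket and its derivatives are bounded uniformly in $k$. Replacing $k$
by $sk$, dividing by $s$ and letting $s\to\infty$, we get (\ref{two}) for
$T=e^j$. So the $g^{ij}$ commute with the $e^j$, and hence with each other. By
the Leibniz rule, (\ref{two}) holds for $T=g^{ij}$ as well.

Fix $T=g^{ij}$ and differentiate (\ref{two}) in $\xi$ in a direction $\eta$:
$$ [g(\xi),y_T(\eta)]=-[g'(\xi)\eta,\,y_T(\xi)] . $$
The right side commutes with $g(\xi)$, so both sides vanish by Lemma \ref{KS}.
Thus $y_T(\eta)\in\CN$ for all $\eta$. By (\ref{y2}), the bounded operator
$w=[[D,g^{ij}],g^{kl}]$ anticommutes with every $e(\eta)$. It therefore commutes
with $g^{kl}$, and Lemma \ref{KS} gives $w=0$.

(c)$\Rightarrow$(d). The first order symbol of $[[D,g^{kl}],g^{kl}]$ is
$[[e(\xi),g^{kl}],g^{kl}]$. It vanishes, so $e^j\in\CN$ by Lemma \ref{KS}. The
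$g^{ij}$ thus commute. By ellipticity they form a positive definite matrix at
each character of the algebra they generate. The inverse matrix $g_{ij}$ has
entries in $\CB$, central in $\CN$.

By (c) and (\ref{y2}), $y_T(\xi)\in\CN$ for $T=g^{kl}$. Put
$\beta_i=\frac12g_{ij}b^j$. Then (\ref{y}) gives
$$ [\nabla_i,g^{kl}]+[\beta_i,g^{kl}]\in\CN . $$
Applying $\E$ and taking adjoints, we may replace $\beta_i$ here by
$\Gamma_i=\frac12\E(\beta_i+\beta_i^*)$. We pass to the connection
$\nabla_i+\Gamma_i$ and change $z$ accordingly. Now $\partial_ig^{kl}\in\CN$.
Moreover $[z,g^{kl}]=[D,g^{kl}]-e^j[\nabla_j,g^{kl}]\in\CN$, so $z\in\CN$ by
Lemma \ref{KS}.

(d)$\Rightarrow$(a). Let $\CD_m$ be the differential operators of order $m$ with
coefficients in $\CN$. By Lemma \ref{commutant} they form a filtered algebra, in
which the $\nabla_j$ commute modulo $\CD_0$. We have $D\in\CD_1$, and $\CD_0$
contains $\CA$ and $[D,\CA]$. The leading coefficients of $D^2$ are central in
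$\CN$, so $[D^2,\CD_m]\subset\CD_{m+1}$. By ellipticity every $P\in\CD_m$ obeys
$\|P\psi\|\le C\|(1+|D|)^m\psi\|$. The existence of a filtered algebra with
these properties implies regularity \cite{Hi,Uu}.
\end{proof}

\begin{rem}\label{canon}
The derivatives of the metric in (d) are canonical. If two connections satisfy
(d), their difference $\Gamma_i$ has $[\Gamma_i,g^{kl}]\in\CN$. So
$\Gamma_i\in\CN$, and it commutes with all derivatives of the metric.
\end{rem}

\section{The metric of a regular triple}

\subsection{Classical subalgebras}

Fix a connection. A \emph{classical subalgebra} is a commutative unital
$*$-subalgebra $\CZ\subset\CB$ that is invariant under the $\partial_j$ and
contains all smooth functions of finitely many of its selfadjoint elements. In
the situation of Lemma \ref{commutant}, the smooth functions of the $h_a$ and of
their derivatives form such an algebra. Indeed, they lie in $\CB$ by Fourier
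inversion, because the derivatives of $e^{ith}$ grow polynomially in $t$. The
usual chain rule holds for them, since everything commutes.

We regard $\CZ$ as an algebra of functions on the spectrum $Y$ of its norm
closure, a compact metrizable space. For every compact set inside an open set,
$\CZ$ contains a cutoff function. Hence the $\partial_j$ are local operators.
By Lemma \ref{commutant} the curvature commutes with $\CZ$, so the $\partial_j$
commute on $\CZ$. For $y\in Y$ put
$$ V(y)=\{df(y): f=f^*\in\CZ\}\subset\R^n . $$
The dimension of $V(y)$ is lower semicontinuous and bounded. So it is locally
constant on a dense open set $Y_0$, and $V$ is continuous there.

We do not know that $Y$ is a manifold, nor that the derivations integrate to
flows on it. The next lemma is a substitute for a local chart.

\begin{lemma}\label{chart}
Let $y\in Y_0$ and $r=\dim V(y)\ge1$. Let $f=(f_1,\dots,f_r)$ be selfadjoint
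elements of $\CZ$ that vanish at $y$ and whose differentials span $V(y)$. Then
every neighbourhood of $y$ contains the support of some $\chi\in\CZ$ such that
$0\le\chi\le1$, $\chi=1$ near $y$, and, for some $\eps_0>0$, $\chi$ takes only
the values $0$ and $1$ on the set $\{|f|<\eps_0\}$.
\end{lemma}

\begin{proof}
On a small open set $O\ni y$ the $df_a$ are a basis of $V$. Shrinking $O$, choose
real derivations $X_a=\sum_jc_a^j\partial_j$, with $c_a^j\in\CZ$, such that
$X_af_b=\delta_{ab}$ on $O$. Then
\begin{equation}\label{dh}
dh=\sum_aX_a(h)\,df_a\quad\hbox{on $O$, for all }h\in\CZ .
\end{equation}
The commutator $[X_a,X_b]$ is a combination of the $\partial_j$ and kills $f$ on
$O$. By (\ref{dh}) it kills all of $\CZ$ on $O$. Let $K\subset O$ be a compact
neighbourhood of $y$, and let $F=\{f=0\}$.

We claim that for selfadjoint $h\in\CZ$ the set $h(K\cap F)$ contains no
interval. Fix an integer $k>n(n+1)$ and put
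$$ I=\sum_{|\alpha|\le k}\frac{(-f)^\alpha}{\alpha!}\,X^\alpha h . $$
Then $I=h$ on $F$. On $O$ the derivative of the sum telescopes to
$$ X_aI=\sum_{|\alpha|=k}\frac{(-f)^\alpha}{\alpha!}\,X_aX^\alpha h . $$
By (\ref{dh}), each derivative of $I$ of order $s\ge1$ is therefore
$O(\eps^{k+1-s})$ on $O\cap\{|f|\le\eps\}$.

Let $\chi_0\in\CZ$ be a cutoff supported in $O$ and equal to $1$ on $K$. Let
$\varphi$, $\psi$ be bump functions on $\R^r$ and $\R$, supported in the unit
balls and equal to $1$ at the origin. All three take values in $[0,1]$. For
$t\in h(K\cap F)$ set
$$ u_t=\chi_0\;\varphi(f/\eps)\;\psi\big((I-t)/\eps^k\big). $$
Then $\|u_t\|=1$ and $\|u_t\|_{n+1}\le C\eps^{-n-1}$, uniformly in $t$. Taking for
$\Lambda$ in (\ref{sob}) a large multiple of $\eps^{-n-1}$, we find
$$ \tau(u_t^2)\ge c\,\eps^{n(n+1)} . $$
If $h(K\cap F)$ contained an interval, there would be at least $c'\eps^{-k}$ values
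of $t$ for which the $u_t$ have disjoint supports. The sum of their squares is at
most $1$. As $\eps\to0$ this contradicts the choice of $k$, and the claim
follows.

Now take $h\in\CZ$ supported in the given neighbourhood and in $K$, with
$h(y)=1$. By the claim there is $t\in(0,1)$ outside $h(F)$. By compactness, $h$
stays at a positive distance from $t$ on $\{|f|\le\eps_0\}$ for some
$\eps_0>0$. Let $\chi$ be the composition of $h$ with a smooth step function
that passes from $0$ to $1$ in a small enough interval around $t$.
\end{proof}

\begin{pro}\label{adm}
For every $y\in Y_0$ the subspace $V(y)$ is admissible. Moreover, $V$ is locally
constant on a dense open set $Y_1\subset Y_0$.
\end{pro}

\begin{proof}
The case $r=\dim V(y)=0$ is trivial. Suppose first that $r>0$ is even. Take $f$
and $\chi$ as in Lemma \ref{chart} and put $\nu=df_1\wedge\dots\wedge df_r$. We
only use functions $\chi$ on whose support $|\nu-\nu(y)|\le\frac12|\nu(y)|$.

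The Bott projection on the sphere $S^r$ has rotation invariant Chern forms. They
vanish in degrees strictly between $0$ and $r$, and the top one is a nonzero
multiple of the volume form. Pull the projection back by a smooth map
$\R^r\to S^r$ of degree one that is constant outside a compact subset of the unit
ball and whose Jacobian is nonnegative, and positive at $0$. Rescale by
$\eps<\eps_0$. We obtain a projection $P_\eps(s)$, equal to a constant $P_\infty$
for $|s|\ge\eps$. Its only Chern form of positive degree is a fixed nonzero
multiple of $\varphi_\eps(s)\,ds$, where $\varphi_\eps\ge0$ and
$\varphi_\eps(0)>0$.

Since $\chi^2=\chi$ and $d\chi=0$ on $\{|f|<\eps_0\}$,
$$ P=P_\infty+\chi\,\big(P_\eps(f)-P_\infty\big) $$
is a projection in a matrix algebra over $\CZ$. It cuts out a submodule of a sum
of copies of $\CE$. The connection $P\nabla_j$ on this submodule has curvature
$P\Omega_{ij}-P[\partial_iP,\partial_jP]$, and $\Omega$ commutes with $\CZ$. By
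the chain rule, the difference of the Chern characters of $P$ and $P_\infty$ is
\begin{equation}\label{x}
x(\chi)=c\;\tau\big(\chi\,\varphi_\eps(f)\;\nu\wedge\exp\kappa\Omega\big)\in\CL_\theta ,
\end{equation}
with a constant $c\neq0$ that depends only on $r$. It is continuous in $\eps$ and
takes values in a lattice, so it does not depend on $\eps$.

Put $m(\chi,\eps)=\tau(\chi\varphi_\eps(f))$. This number is positive because
$\tau$ is faithful. By (\ref{x}), $x(\chi)$ vanishes in degrees below $r$ and
$|x(\chi)|\le C\,m(\chi,\eps)$. Its part of degree $r$ satisfies
\begin{equation}\label{xr}
\big|x_r(\chi)-c\,m(\chi,\eps)\,\nu(y)\big|\le
|c|\,m(\chi,\eps)\,\sup_{{\rm supp}\,\chi}|\nu-\nu(y)| .
\end{equation}
In particular $x_r(\chi)\ne0$, and $m(\chi,\eps)$ is comparable with $|x_r(\chi)|$.

Now choose $\chi_1,\chi_2,\dots$ with supports shrinking to $y$. For large $p$ we
have $\chi_p\le\chi_1$, so for small $\eps$
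$$ |x(\chi_p)|\le C\,m(\chi_p,\eps)\le C\,m(\chi_1,\eps)\le C'|x_r(\chi_1)| . $$
A bounded sequence in the lattice $\CL_\theta$ takes some value $x$ infinitely
often. By (\ref{xr}), $x_r$ is a nonzero multiple of $\nu(y)$. Thus $V(y)$ is
admissible.

If $r$ is odd, take the product with an ordinary circle. This replaces $\theta$
by $\theta\oplus0$, $Y$ by $Y\times S^1$, and $V$ by $V\oplus\R\,dx^{n+1}$. Apply
the even case and take the second component in the decomposition
$\CL_{\theta\oplus0}=\CL_\theta\oplus(\CL_\theta\wedge dx^{n+1})$.

Finally, $V$ is continuous on $Y_0$ and takes countably many values. By Baire's
theorem the interiors of its level sets have a dense union.
\end{proof}

\subsection{The classification}

Let $(\CA,\CH,D)$ be a regular differential spectral triple, with a connection
as in Theorem \ref{regthm}(d). By Lemma \ref{commutant} the $g^{ij}$ and their
derivatives generate a classical subalgebra. Let $Y$ be its spectrum. Each
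$y\in Y$ defines the formal Taylor series of an ordinary Riemannian metric,
$$ g^{ij}_y(x)=\sum_\alpha\frac{x^\alpha}{\alpha!}\,(\partial^\alpha g^{ij})(y). $$
We call these the \emph{local metrics} of the triple. By Remark \ref{canon} they
depend only on $D$.

\begin{thm}\label{main}
Let $(\CA,\CH,D)$ be a regular differential spectral triple over $\T^n_\theta$.
Every point of a dense open set $Y_1\subset Y$ has a neighbourhood on which all
the local metrics are of Kaluza--Klein type over one and the same admissible
subspace. Moreover:
\begin{itemize}
\item[\emph{(i)}] if $\theta$ is not rational, every local metric has a nonzero
constant Killing vector;
\item[\emph{(ii)}] if $\theta$ is generic, every local metric depends on at most
one linear coordinate.
\end{itemize}
\end{thm}

\begin{proof}
If $v\perp V(y)$, then $v\cdot d(\partial^\alpha g^{ij})$ vanishes at $y$ for
every $\alpha$. So $g_y$ is of Kaluza--Klein type over $V(y)$, and the first
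statement follows from Proposition \ref{adm}. By lower semicontinuity, $\dim V$
attains its maximum on $Y_1$. Lemma \ref{arith} now gives (i) and (ii) at every
point of $Y$.
\end{proof}

In the other direction, curved regular triples exist in abundance.

\begin{pro}\label{real}
Let $m_1,\dots,m_r\in\Z^n$ be independent vectors whose monomials $U^{m_a}$
commute. For every metric on $\T^n$ that is a smooth $2\pi$-periodic function of
$m_1\cdot x,\dots,m_r\cdot x$, there is a regular differential spectral triple
over $\T^n_\theta$ whose local metrics are the Taylor series of that metric.
\end{pro}

\begin{proof}
The right multiplications $W_a$ by $U^{m_a}$ are commuting unitaries with joint
spectrum $\T^r$, and $[\delta_j,W_a]=(m_a)_jW_a$. In (\ref{classD}) substitute
$W_a$ for $e^{im_a\cdot x}$ and $\delta_j$ for $-i\partial/\partial x^j$. This
respects products and adjoints. The resulting operator is symmetric and
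elliptic, and it satisfies Theorem \ref{regthm}(d).
\end{proof}

For analytic operators the local pieces fit together. We call an element
\emph{analytic} if its Fourier coefficients decay exponentially.

\begin{thm}\label{analytic}
Let $(\CA,\CH,D)$ be a regular differential spectral triple. Suppose that $q$ is
analytic, and that the coefficients of $D$ with respect to the connection
$\psi\mapsto\delta_j(\psi)q$ are analytic. Then the triple is a finite direct sum.
The local metrics of each summand are the Taylor series of a single periodic
metric on $\R^n$, of Kaluza--Klein type over an admissible subspace.
\end{thm}

\begin{proof}
Analyticity is preserved by products, adjoints, inverses and $\E$. So the
connection constructed in Theorem \ref{regthm} is analytic, and Cauchy's
estimates give $\|\partial^\alpha g^{ij}\|\le C^{|\alpha|+1}\alpha!$. For
$t\in\R^n$ the derivation $t\cdot\partial$ is an inner perturbation of a generator
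of translations. It generates a group of trace preserving automorphisms of the
closure of $\CB$; let $\beta_t$ be its time one map. For small $t$, $\beta_t$ acts
on all the $\partial^\alpha g^{ij}$ by convergent Taylor series. Hence the
$\beta_t$ preserve $C(Y)$ and define an action of $\R^n$ on it.

The first Sobolev space of $\CB$ embeds compactly in $L^2(\CB,\tau)$. Therefore
the representation of $\R^n$ on the subspace $L^2(Y,\tau)$ is a sum of characters,
with finite multiplicities and a discrete set of frequencies. Convolving with
functions that have compactly supported Fourier transform, we see that the
eigenvectors belong to $C(Y)$ and span a dense subalgebra. They are smooth,
being eigenvectors of all the $\partial_j$.

The invariant elements form a finite dimensional algebra. Its minimal
projections $p$ commute with $\CA$, $\nabla_j$, $e^j$ and $z$, so they split the
triple. In $pC(Y)$ each eigenvector is a multiple of a unitary and is determined
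up to a scalar by its frequency. The frequencies form a discrete subgroup of
$\R^n$. So the spectrum of $pC(Y)$ is the dual torus, a single orbit of $\R^n$.
Along this orbit the $g^{ij}$ give a periodic analytic metric. By Theorem
\ref{main} one of its Taylor series is of Kaluza--Klein type over an admissible
subspace. By analyticity, so is the whole metric.
\end{proof}

\begin{rem}
For smooth operators, pieces with different symmetries can be coupled. Let $n=2$.
For $a=1,2$ let $D_a$ be given by Proposition \ref{real} for a curved metric that
depends only on $x^a$ and is Euclidean outside a short arc. Let $\chi$ be a bump
function on the circle that vanishes on this arc, and let $W_a$ be the right
multiplication by $U_a$. Add to $D_1\oplus D_2$ the off-diagonal entries
$\chi(W_1)\chi(W_2)$ and its adjoint. The added term commutes with the metric, so
the triple is regular by Theorem \ref{regthm}. This is why Theorem \ref{main} is
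stated locally.
\end{rem}

\section{The two-torus and the three-torus}

In dimension two the preceding results give a complete local classification.

\begin{cor}
Let $n=2$ and let $\theta$ be irrational. A formal Riemannian metric occurs as
$g_y$, with $y\in Y_1$, for some regular differential spectral triple if and only
if it depends only on $m\cdot x$ for some $m\in\Z^2$.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{main} and Lemma \ref{arith}. A constant series
is realized by a flat triple. Any other series of the stated kind is, by Borel's
lemma, the Taylor series at $0$ of a periodic metric depending on $m\cdot x$.
Apply Proposition \ref{real}. Near the corresponding point $V=\R m$, so this point
lies in $Y_1$.
\end{proof}

\subsection{Dirac operators from connections}

\begin{lemma}\label{onemon}
Let $n=2$, let $\theta$ be irrational, and let $h_1,\dots,h_s\in\CA$ be
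selfadjoint. If $[h_a,h_b]=[h_a,\delta_jh_b]=0$ for all indices, then all the
$h_a$ are smooth functions of one monomial $U^m$.
\end{lemma}

\begin{proof}
Let the $h_a$ act from the right on $\CE=\CA$, with $\nabla_j=\delta_j$. By Lemma
\ref{commutant} they generate a classical subalgebra. If $Y$ is a point, they are
scalars. Otherwise cover $Y_1$ by proper open subsets $O$ of $Y$ on which $V$ is
constant. By Proposition \ref{adm} and Lemma \ref{arith}, on each of them
$V\subset\R m$ for a primitive $m\in\Z^2$.

A nonzero $u\in\CZ$ supported in $O$ is not a scalar, and $v\cdot du=0$ for
$v\perp m$. So $u$ is a nonconstant function of $U^m$. Nonconstant functions of
$U^m$ and $U^{m'}$ cannot commute if $m$ and $m'$ are independent: the commutators
$[U^{jm},U^{km'}]$ with $jk\neq0$ are nonzero multiples of distinct monomials.
Hence the line $\R m$ is the same for all $O$. For $v\perp m$, the function
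$v\cdot dh_a$ then vanishes on the dense set $Y_1$, and so everywhere.
\end{proof}

Consider $\T^3_\theta$ as a circle bundle over the two-torus generated by $U_1$
and $U_2$. In \cite{DS1} a connection is given by two selfadjoint elements
$\omega_1,\omega_2$ of the base algebra, and its Dirac operator is
$$ D_{(\omega)}=\sigma^1(\delta_1-\omega_1^\circ\delta_3)
   +\sigma^2(\delta_2-\omega_2^\circ\delta_3)+\sigma^3\delta_3 . $$
Here the $\sigma^j$ are the Pauli matrices and $\omega^\circ$ is the right
multiplication by $\omega$. The operator is elliptic, since
$e(\xi)^2\ge\xi_3^2$, while $e(\xi)^2=|\xi|^2$ when $\xi_3=0$. We also consider the
asymmetric two-torus of \cite{DS3}, defined for a positive invertible $k$ by
$$ D_k=\sigma^1\delta_1+\tfrac12\sigma^2(k^\circ\delta_2+\delta_2k^\circ). $$

\begin{cor}
Let $\theta_{12}$ be irrational. The triple of $D_{(\omega)}$ is regular if and
only if $\omega_1$ and $\omega_2$ are smooth functions of one monomial
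$U_1^{m_1}U_2^{m_2}$. The triple of $D_k$ is regular if and only if $k$ is a smooth
function of one monomial.
\end{cor}

\begin{proof}
In both cases the condition implies Theorem \ref{regthm}(d). Conversely, suppose
that $D_{(\omega)}$ is regular. We have $g^{a3}=-\omega_a^\circ$ for $a=1,2$, so
$[\omega_1,\omega_2]=0$. Then
$[D_{(\omega)},\omega_a^\circ]=\sigma^1(\delta_1\omega_a)^\circ+\sigma^2(\delta_2\omega_a)^\circ$,
and condition (c) says that $[\delta_j\omega_a,\omega_b]=0$. Lemma \ref{onemon}
applies.

For $D_k$ put $h=k^2$, so that $g^{22}=h^\circ$. Then
$$ [D_k,h^\circ]=\sigma^1(\delta_1h)^\circ+\tfrac12\sigma^2(k\,\delta_2h+\delta_2h\,k)^\circ . $$
By (c), $[\delta_1h,h]=0$ and $w=[\delta_2h,h]$ satisfies $kw+wk=0$. Since $k$ is
positive and invertible, $w=0$. Apply Lemma \ref{onemon} to $h$.
\end{proof}

\subsection{The classical limit}

One might expect that regular triples on the two-torus can only see symmetric
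metrics as $\theta\to0$. This is not so, and real triples already see all metrics.

Identify the Hilbert space of $\T^2_\theta$ with $L^2(\T^2)$, where
$\T^2=\R^2/2\pi\Z^2$, by Weyl ordering. Then $\delta_j=-i\partial/\partial x^j$.
A smooth function $f=\sum f_me^{im\cdot x}$ acts from the left as $L_\theta(f)$ and
from the right as $L_{-\theta}(f)$, where
$$ L_t(f)=\sum_mf_m\,e^{im\cdot x}\,e^{i\pi t(m_1\delta_2-m_2\delta_1)} . $$
The last factor is a translation by a vector of length $\pi|t||m|$. For real
$a^1,a^2$, the inner fluctuation of a flat Dirac operator $D$ by the one-form
$(2\pi\theta)^{-1}\sum\sigma^jL_\theta(a^j)$ is
\begin{equation}\label{fluct}
D_\theta=D+\frac1{2\pi\theta}\sum_{j=1}^2\sigma^j\big(L_\theta(a^j)-L_{-\theta}(a^j)\big).
\end{equation}
It gives a real spectral triple \cite{Co2}. Its coefficients $g^{ij}$ are
constant, so it is regular and its local metrics are flat.

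\begin{thm}\label{limit}
Let $g$ be any Riemannian metric on a two-torus. There are a flat $D$, real
functions $a^1,a^2$ and an operator $D_0$ such that the triple of $D_0$ over
$C^\infty(\T^2)$ is unitarily equivalent to the canonical spectral triple of $g$
with the periodic spin structure, and, as $\theta\to0$,
$$ \big\|(D_\theta+i)^{-1}-(D_0+i)^{-1}\big\|=O(|\theta|),\qquad
   \big\|[D_\theta,L_\theta(f)]\big\|\to\big\|[D_0,f]\big\| $$
for every smooth $f$.
\end{thm}

\begin{proof}
By uniformization, the line element of $g$ is $\rho^{-2}|dy|^2$ on a torus
$\R^2/\Lambda$. Rescaling $y$ and $\rho$ together, we arrange that
$\int\rho^{-1}dy=4\pi^2$. By Moser's theorem \cite{Mo} there is an orientation
preserving diffeomorphism from $\T^2$ to $\R^2/\Lambda$ that pulls $\rho^{-1}dy$
back to $dx$. Its lift $F:\R^2\to\R^2$ is bi-Lipschitz, and it is the sum of an
invertible linear map and a periodic map $(a^1,a^2)$. Write $F^j_{,k}$ for its
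partial derivatives, and for all real $\theta$ define
\begin{equation}\label{avg}
D_\theta=\frac12\int_{-1}^1\sum_j\sigma^j
\big(L_{s\theta}(F^j_{,1})\,\delta_2-L_{s\theta}(F^j_{,2})\,\delta_1\big)\,ds .
\end{equation}
For $\theta\neq0$, integrating each Fourier mode shows that this is (\ref{fluct}),
with $D$ coming from the linear part of $F$.

In the coordinates $y=F(x)$ we have $D_0=\rho\,D_y$ on $L^2(\rho^{-1}dy)$, where
$D_y=-i(\sigma^1\partial/\partial y^2-\sigma^2\partial/\partial y^1)$ is flat.
Multiplication by $\rho^{-1/2}$ turns it into $\rho^{1/2}D_y\,\rho^{1/2}$ on
$L^2(dy)$. By conformal covariance this is the Dirac operator of $g$.

Next we prove that, uniformly for small $\theta$,
\begin{equation}\label{ell}
\|u\|_{H^1}\le C\big(\|D_\theta u\|+\|u\|\big).
\end{equation}
Fix $x_0$ and replace $e^{im\cdot x}$ by $e^{im\cdot x_0}$ in each $L_{s\theta}$ in
(\ref{avg}). The result is the Fourier multiplier
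$$ M(k)=\sum_j\sigma^j\,\frac{F^j(x_0+\pi\theta k^\perp)-F^j(x_0-\pi\theta k^\perp)}{2\pi\theta},
\qquad k^\perp=(k_2,-k_1). $$
Since $F^{-1}$ is Lipschitz, $M(k)^2\ge c^2|k|^2$ with $c>0$ independent of $x_0$
and $\theta$. Let $u$ be supported within distance $\eta$ of $x_0$. On the support
of its translate by $\pi s\theta(-m_2,m_1)$ we have
$|e^{im\cdot x}-e^{im\cdot x_0}|\le|m|(\eta+\pi|\theta||m|)$. Summing over $m$,
$$ \|(D_\theta-M)u\|\le C(\eta+|\theta|)\,\|du\| . $$
Thus $\|D_\theta u\|\ge\frac c2\|du\|$ when $\eta$ and $\theta$ are small. For
multiplication by a fixed smooth $\chi$ we have $\|[L_t(f),\chi]\|=O(|t|)$, and so
$$ \|[D_\theta,\chi]u\|\le C\big(\|u\|+|\theta|\,\|du\|\big). $$
A finite partition of unity now gives (\ref{ell}).

Since $\|(L_t(f)-f)v\|\le C|t|\,\|dv\|$, the difference $D_\theta-D_0$ has norm
$O(|\theta|)$ from $H^2$ to $L^2$. By symmetry and interpolation the same holds
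from $H^1$ to $H^{-1}$. By (\ref{ell}) and duality, the resolvents are uniformly
bounded from $L^2$ to $H^1$ and from $H^{-1}$ to $L^2$. The first assertion follows
from
$$ (D_\theta+i)^{-1}-(D_0+i)^{-1}=(D_\theta+i)^{-1}(D_0-D_\theta)(D_0+i)^{-1}. $$
Finally, $[D_\theta,L_\theta(f)]=L_\theta(h_\theta)$, where $h_\theta$ is the matrix
function obtained by applying (\ref{avg}) to $f$. As $\theta\to0$ it converges to
$[D_0,f]$ with all derivatives. The noncommutative tori form a continuous field
of $C^*$-algebras \cite{Ri2}, so the norms converge.
\end{proof}

\section{Conclusions}

For Dirac operators that are differential, regularity has a definite geometric
meaning. It makes the metric classical, and the K-theory of the torus then limits
the number of coordinates on which the metric can depend. Dropping the real
structure does produce curved smooth geometries, as \cite{DS1} expected, but
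locally they are all of the Kaluza--Klein kind. A general metric on an irrational
two-torus has to be treated outside the regularity axiom, or by an operator
outside Definition \ref{difdef}, or, as in Theorem \ref{limit}, through a gauge
field that becomes a metric only in the limit.

Two questions remain open here. For $n>2$ we have not shown that every admissible
subspace occurs: Proposition \ref{real} realizes those spanned by the exponents of
commuting monomials. We have also not treated pseudodifferential Dirac operators
or twisted spectral triples, and our results make no claim about them.

\begin{thebibliography}{99}

\bibitem{AB} B.~Ammann, Ch.~B\"ar,
{\em The Dirac operator on nilmanifolds and collapsing circle bundles},
Ann. Global Anal. Geom. 16 (1998) 221--253.

\bibitem{Co1} A.~Connes,
{\em $C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle},
C. R. Acad. Sci. Paris S\'er. A 290 (1980) 599--604.

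\bibitem{Co2} A.~Connes,
{\em Gravity coupled with matter and the foundation of non-commutative geometry},
Comm. Math. Phys. 182 (1996) 155--176.

\bibitem{Co3} A.~Connes,
{\em On the spectral characterization of manifolds},
J. Noncommut. Geom. 7 (2013) 1--82.

\bibitem{CK} A.~Connes, M.~Khalkhali,
{\em Spectral frontiers}, arXiv:2612.00194.

\bibitem{CM1} A.~Connes, H.~Moscovici,
{\em The local index formula in noncommutative geometry},
Geom. Funct. Anal. 5 (1995) 174--243.

\bibitem{CM2} A.~Connes, H.~Moscovici,
{\em Modular curvature for noncommutative two-tori},
J. Amer. Math. Soc. 27 (2014) 639--684.

\bibitem{CT} A.~Connes, P.~Tretkoff,
{\em The Gauss--Bonnet theorem for the noncommutative two torus}, arXiv:0910.0188.

\bibitem{DS1} L.~D\k{a}browski, A.~Sitarz,
{\em Noncommutative circle bundles and new Dirac operators}, arXiv:1012.3055.

\bibitem{DS2} L.~D\k{a}browski, A.~Sitarz,
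{\em Curved noncommutative torus and Gauss--Bonnet}, arXiv:1204.0420.

\bibitem{DS3} L.~D\k{a}browski, A.~Sitarz,
{\em An asymmetric noncommutative torus}, SIGMA 11 (2015) 075.

\bibitem{DSZ} L.~D\k{a}browski, A.~Sitarz, A.~Zucca,
{\em Dirac operators on noncommutative principal circle bundles}, arXiv:1305.6185.

\bibitem{El} G.~A.~Elliott,
{\em On the K-theory of the $C^*$-algebra generated by a projective representation
of a torsion-free discrete abelian group},
in: Operator Algebras and Group Representations I, Pitman, 1984, 157--184.

\bibitem{EL} R.~Exel, T.~A.~Loring,
{\em Invariants of almost commuting unitaries},
J. Funct. Anal. 95 (1991) 364--376.

\bibitem{HLP} H.~Ha, G.~Lee, R.~Ponge,
{\em Pseudodifferential calculus on noncommutative tori, II. Main properties},
Internat. J. Math. 30 (2019).

\bibitem{HP} H.~Ha, R.~Ponge,
{\em Laplace--Beltrami operators on noncommutative tori}, arXiv:1905.09048.

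\bibitem{Hi} N.~Higson,
{\em The residue index theorem of Connes and Moscovici},
Clay Math. Proc. 6 (2006) 71--126.

\bibitem{KS} D.~Klammer, H.~Steinacker,
{\em Fermions and emergent noncommutative gravity}, JHEP 08 (2008) 074.

\bibitem{Kl} D.~C.~Kleinecke,
{\em On operator commutators}, Proc. Amer. Math. Soc. 8 (1957) 535--536.

\bibitem{Mo} J.~Moser,
{\em On the volume elements on a manifold},
Trans. Amer. Math. Soc. 120 (1965) 286--294.

\bibitem{PS} M.~Paschke, A.~Sitarz,
{\em On spin structures and Dirac operators on the noncommutative torus},
Lett. Math. Phys. 77 (2006) 317--327.

\bibitem{Ri1} M.~A.~Rieffel,
{\em Projective modules over higher-dimensional noncommutative tori},
Canad. J. Math. 40 (1988) 257--338.

\bibitem{Ri2} M.~A.~Rieffel,
{\em Continuous fields of $C^*$-algebras coming from group cocycles and actions},
Math. Ann. 283 (1989) 631--643.

\bibitem{St} H.~Steinacker,
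{\em Emergent gravity from noncommutative gauge theory}, JHEP 12 (2007) 049.

\bibitem{Uu} O.~Uuye,
{\em Pseudo-differential operators and regularity of spectral triples},
Fields Inst. Commun. 61 (2011) 153--163.

\bibitem{Ve} J.~J.~Venselaar,
{\em Classification of spin structures on the noncommutative $n$-torus},
J. Noncommut. Geom. 7 (2013) 787--816.

\end{thebibliography}
\end{document}
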